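\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\VV}{\mathbb{V}_{\Gamma}}
\newcommand{\lo}{\underline{\mu}}
\newcommand{\hi}{\overline{\mu}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\argmin}{arg\,min}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title{A Central Limit Theorem with Observable Centering for Sets of Probability Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The central limit theorem of Chen and Epstein for sets of measures centers each observation at its unknown conditional mean. We show that, for every test function, these means can be replaced by functions of past data with no change in the limit, and that no centering within the range of the means gives a smaller limit. We also allow random vectors whose means and covariances are jointly ambiguous. The limit is then given by a parabolic equation whose diffusion term may be discontinuous in the gradient.
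\end{abstract}

\section{Introduction}

We prove a Central Limit Theorem (CLT) for statistics that can be computed from the data when the law of the data is known only to lie in a set $\PP$. Our starting point is the CLT of Chen and Epstein \cite{CE}. Let $(X_i)$ be real random variables adapted to a filtration $\{\GG_i\}$. Suppose that their lower and upper conditional means are constants $\lo$ and $\hi$, and that their conditional variance is $\sigma^2$ under every $Q\in\PP$. If $\PP$ is rectangular and the Lindeberg condition holds, then \cite[Theorem 4.1]{CE} states that, for $\varphi\in C([-\infty,\infty])$,
\begin{equation}\label{CE}
\lim_{n\to\infty}\sup_{Q\in\PP}E_Q\Big[\varphi\Big(\frac1n\sum_{i=1}^nX_i+\sum_{i=1}^n\frac{X_i-E_Q[X_i|\GG_{i-1}]}{\sigma\sqrt n}\Big)\Big]=\mathbb{E}_K[\varphi(B_1)].
\end{equation}
Here $K=[\lo,\hi]$, $(B_t)$ is a Brownian motion, and $\mathbb{E}_K[\varphi(B_1)]=Y_0$ for the backward stochastic differential equation (BSDE)
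\begin{equation}\label{BSDE}
Y_t=\varphi(B_1)+\int_t^1g(Z_s)\,ds-\int_t^1Z_s\cdot dB_s,\qquad g(p)=\max_{\mu\in K}\mu\cdot p.
\end{equation}

The argument of $\varphi$ in (\ref{CE}) involves the unknown $Q$, so it cannot be evaluated on a sample. Chen and Epstein obtain observable versions when $\varphi$ is monotone, or is symmetric and decreases away from its center. If $\varphi$ is symmetric and increases away from its center, they obtain an inequality, and equality only under an additional hypothesis \cite[Theorem 4.3 and Corollary 4.4]{CE}. All these results require a known variance. This excludes even a coin whose bias may lie anywhere in an interval.

In their setting our result is as follows. For a predictable sequence $\theta=(\theta_i)$ with values in $K$, put
\begin{equation}\label{M}
M^\theta_{m,n}=\frac1n\sum_{i=1}^mX_i+\sum_{i=1}^m\frac{X_i-\theta_i}{\sigma\sqrt n},\qquad 0\le m\le n.
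\end{equation}
Then, under the hypotheses of (\ref{CE}) and for every $\varphi$ allowed there,
\begin{equation}\label{minimax}
\lim_{n\to\infty}\ \inf_\theta\ \sup_{Q\in\PP}E_Q[\varphi(M^\theta_{n,n})]=\mathbb{E}_K[\varphi(B_1)],
\end{equation}
and the limit is attained with each $\theta_i$ a function of $X_1,\dots,X_{i-1}$. We also remove the additional hypothesis just mentioned. The rule $\theta$ depends on $\varphi$, and we show that this is unavoidable.

Our main theorem goes further by dropping the known variance. Let the $X_i$ take values in $\R^d$, and let the pair consisting of the conditional mean and covariance range over a compact convex set $\Gamma$. We identify the limit on the left of (\ref{minimax}) as $u(0,0)$, where $u$ is the largest viscosity subsolution, with terminal value $\varphi$, of
\begin{equation}\label{PDE0}
\partial_tu+g(\nabla u)+\tfrac12\max\big\{\tr(\Sigma\nabla^2u):(\mu,\Sigma)\in\Gamma,\ \mu\cdot\nabla u=g(\nabla u)\big\}=0 .
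\end{equation}
Thus a covariance matters only if it accompanies a mean that is extreme in the direction of the gradient. In general this limit differs from the one obtained by centering at the true means. The Lindeberg condition suffices if $d=1$, or if $\Gamma$ is a product set, or in the IID model of \cite{CE}. In the remaining case our lower bound uses a stronger condition, which follows from uniform square integrability.

We turn to the related literature. Apart from \cite{CE}, the closest result is that of Fang, Peng, Shao and Song \cite[Theorem 3.2]{FPSS}. For real variables that are i.i.d.\ under a sublinear expectation and have three moments, they center at $\hi$ or $\lo$ according to the slope of a solution of the heat equation. They allow any Lipschitz $\varphi$, and the variances at the extreme means already play a role there. However, they also divide each summand by a factor that depends on $\varphi$ and on the data. That factor absorbs the second-order effect of a wrong centering and makes the limit normal. In (\ref{M}) the scale is fixed. CLTs with ambiguous variances are proved in \cite{Peng,GL}, and versions for bandit problems in \cite{CEZ,CEZ2,CFZ}; see \cite{U} for a survey. In those papers the centering is not chosen against an unknown conditional mean. Equations whose diffusion term depends on the direction of the gradient also arise in online prediction \cite{DK,BEZ}.

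Section \ref{s-prim} states the assumptions and section \ref{s-IID} illustrates them. The main results are in section \ref{s-main}. Section \ref{s-disc} compares observable and unobservable centering. The main proofs are in section \ref{s-proofs}, and the others are in an appendix.

\section{Primitives and assumptions}\label{s-prim}

Let $(\Omega,\GG)$ carry a filtration $\{\GG_i\}$ with $\GG_0$ trivial. As in \cite{CE}, the measures in $\PP$ are equivalent on each $\GG_i$. The random vectors $X_i\in\R^d$ are adapted, and square integrable under each $Q\in\PP$. Fix a scale $\sigma>0$ and write
\[
\mu_i^Q=E_Q[X_i|\GG_{i-1}],\qquad \xi_i^Q=\frac{X_i-\mu_i^Q}{\sigma},\qquad \Sigma_i^Q=E_Q[\xi_i^Q(\xi_i^Q)^\top|\GG_{i-1}],
\]
and $\gamma_i^Q=(\mu_i^Q,\Sigma_i^Q)$. Let $\mathbb S^d$ denote the symmetric matrices and $\mathbb S^d_+$ the positive semidefinite ones.

Ambiguity about the first two moments is described by a nonempty compact convex set $\Gamma\subset\R^d\times\mathbb S^d_+$. We assume that, for all $i\geq1$, $p\in\R^d$ and $A\in\mathbb S^d$,
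\begin{equation}\label{mom}
\esssup_{Q\in\PP}\big\{\mu_i^Q\cdot p+\tfrac12\tr(\Sigma_i^QA)\big\}=G(p,A)\equiv\max_{(\mu,\Sigma)\in\Gamma}\big\{\mu\cdot p+\tfrac12\tr(\Sigma A)\big\}.
\end{equation}
In particular $\gamma_i^Q\in\Gamma$ a.s. The pairs that actually occur need not form a convex set. Let $K$ be the projection of $\Gamma$ on $\R^d$, and define $g$ as in (\ref{BSDE}). The moment assumptions of \cite{CE} are the case $d=1$, $\Gamma=[\lo,\hi]\times\{1\}$.

The \emph{Lindeberg condition} is
\begin{equation}\label{lind}
\lim_{n\to\infty}\frac1n\sum_{i=1}^n\sup_{Q\in\PP}E_Q\big[|X_i|^2I_{\{|X_i|>\epsilon\sqrt n\}}\big]=0\quad\text{for all }\epsilon>0.
\end{equation}
In one case we use the stronger condition
\begin{equation}\label{lind4}
\lim_{n\to\infty}\frac1n\sum_{i=1}^n\sup_{Q\in\PP}E_Q\big[|X_i|^2I_{\{|X_i|>\epsilon n^{1/4}\}}\big]=0\quad\text{for all }\epsilon>0.
\end{equation}

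A \emph{centering rule} is a sequence $\theta=(\theta_1,\dots,\theta_n)$ with $\theta_i$ a $K$-valued, $\GG_{i-1}$-measurable random vector. The set of such rules is $\Theta_n$. A rule is \emph{data-based} if each $\theta_i$ is a Borel function of $X_1,\dots,X_{i-1}$.

Call $\PP$ \emph{rectangular} if, for all $m\ge0$, $Q,R\in\PP$ and $D\in\GG_m$, some $P\in\PP$ agrees with $Q$ on $\GG_m$ and satisfies
\[
P(\cdot|\GG_m)=I_DR(\cdot|\GG_m)+I_{D^c}Q(\cdot|\GG_m).
\]
This is implied by the definition in \cite{CE}, which permits more general pasting. By iteration, one can paste along any finite $\GG_m$-measurable partition.

Rectangularity is used only to steer the conditional moments. Fix $n$. A \emph{system of targets} specifies, for each $i\le n$ and $Q\in\PP$, a $\Gamma$-valued, $\GG_{i-1}$-measurable $\gamma_i^*$ that depends on $Q$ only through its restriction to $\GG_{i-1}$. The following lemma is proved in Appendix \ref{a-rect}.

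\begin{lemma}\label{l-steer}
Let $\PP$ be rectangular and satisfy (\ref{mom}), and let $(\gamma_i^*)$ be a system of targets.

\noindent(i) If the targets take values in a fixed finite set of extreme points of $\Gamma$, then some $Q\in\PP$ satisfies $E_Q|\gamma_i^Q-\gamma_i^*|\le1/n$ for all $i\le n$.

\noindent(ii) In general, some $Q\in\PP$ satisfies
\[
E_Q\max_{m\le n}\Big|\sum_{i=1}^m(\gamma_i^Q-\gamma_i^*)\Big|\le C_\Gamma,
\]
where $C_\Gamma$ depends only on $\Gamma$.
\end{lemma}

Finally we define the limit. Let $BUC$ be the space of bounded uniformly continuous functions on $\R^d$. For $d=1$ it contains $C([-\infty,\infty])$. Put
\[
F(p,A)=g(p)+\tfrac12\max\{\tr(\Sigma A):(\mu,\Sigma)\in\Gamma,\ \mu\cdot p=g(p)\}.
\]
Equations are posed on $(-\infty,1]\times\R^d$, for functions that are bounded on bounded time intervals. Given $\varphi\in BUC$, a \emph{subsolution} of (\ref{PDE0}) is an upper semicontinuous $w$ with $w(1,\cdot)\le\varphi$ such that, for smooth $\psi$,
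\[
\partial_t\psi+F(\nabla\psi,\nabla^2\psi)\ge0
\]
at every local maximum of $w-\psi$ with $t<1$. Lemma \ref{l-limit} shows that there is a largest subsolution $u$, and that it is continuous and equals $\varphi$ at $t=1$. We write
\[
\VV[\varphi]=u(0,0).
\]

\section{Example: IID}\label{s-IID}

In the IID model of \cite{CE}, the experiments have a common outcome space, on which a set $\mathcal L$ of equivalent laws and a random vector $\overline X$ are given. The vector $X_i$ is $\overline X$ evaluated at the $i$th outcome, and $\PP^{IID}$ consists of all measures whose one-step conditionals lie in $\mathcal L$. This set is rectangular \cite[Lemma 3.1]{CE}. Condition (\ref{lind}) says that $|\overline X|^2$ is uniformly integrable over $\mathcal L$, so here it implies (\ref{lind4}). Condition (\ref{mom}) then holds automatically, with
\[
\Gamma=\overline{\mathrm{conv}}\,\big\{\big(E_q[\overline X],\ \sigma^{-2}\mathrm{Cov}_q(\overline X)\big):q\in\mathcal L\big\}.
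\]
Hence our main theorem covers every uniformly square integrable IID model in every dimension.

For a concrete case, let $\sigma=1$, let $\overline X\in\{0,1\}$, and let the probability of success be anywhere in $[a,b]$, where $0<a<b<1$. Then
\[
F(p,A)=\begin{cases}bp+\frac12b(1-b)A&\text{if }p>0,\\[2pt] ap+\frac12a(1-a)A&\text{if }p<0.\end{cases}
\]
If $\varphi$ is increasing and not constant, the solution of the linear equation given by the first line has positive slope for $t<1$. It therefore solves (\ref{PDE0}) classically. By Lemmas \ref{l-limit} and \ref{l-comp}, $\VV[\varphi]$ is the expectation of $\varphi$ under $\boldsymbol N(b,b(1-b))$. For decreasing $\varphi$ one obtains $\boldsymbol N(a,a(1-a))$.

If $a+b\ne1$, these two normal laws have different variances and so are not stochastically ordered. Hence $\VV[\varphi]+\VV[-\varphi]<0$ for some increasing $\varphi$. Unlike the limit in (\ref{CE}), $\VV$ is then not an upper expectation.

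\section{The main results}\label{s-main}

\subsection{Two theorems}

\begin{thm}\label{t-main}
Assume (\ref{mom}) and (\ref{lind}), and let $\varphi\in BUC$.
\begin{description}
\item[(1)] There are data-based rules $\theta^n\in\Theta_n$ such that
\[
\limsup_{n\to\infty}\ \sup_{Q\in\PP}E_Q[\varphi(M^{\theta^n}_{n,n})]\le\VV[\varphi].
\]
\item[(2)] Suppose also that $\PP$ is rectangular and that at least one of the following holds: (a) $d=1$; (b) $\Gamma=K\times\mathcal S$ for some $\mathcal S\subset\mathbb S_+^d$; (c) condition (\ref{lind4}). Then
\begin{equation}\label{main}
\lim_{n\to\infty}\sup_{Q\in\PP}E_Q[\varphi(M^{\theta^n}_{n,n})]=\lim_{n\to\infty}\ \inf_{\theta\in\Theta_n}\sup_{Q\in\PP}E_Q[\varphi(M^\theta_{n,n})]=\VV[\varphi].
\end{equation}
\end{description}
\end{thm}

Singular covariances are allowed. When the covariance is known, the limit is the BSDE value and the rules take a simple form. Below, $\mathbb E_K$ is defined by (\ref{BSDE}) with a $d$-dimensional Brownian motion.

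\begin{thm}\label{t-BSDE}
Let $\PP$ be rectangular, and assume (\ref{mom}) and (\ref{lind}) with $\Gamma=K\times\{I\}$.
\begin{description}
\item[(1)] For every bounded Borel $\varphi$ that is continuous Lebesgue-a.e., there are data-based rules for which (\ref{main}) holds with limit $\mathbb E_K[\varphi(B_1)]$.
\item[(2)] If $\varphi\in C_b^3(\R^d)$, one may take
\begin{equation}\label{rule}
\theta^n_{m+1}\in\argmin_{z\in K}\ u\Big(\frac mn,\ M_{m,n}^{\theta^n}-\frac{z}{\sigma\sqrt n}\Big),
\end{equation}
where $\partial_tu+\frac12\Delta u+g(\nabla u)=0$ and $u(1,\cdot)=\varphi$.
\item[(3)] Let $d=1$, and let $\varphi\in BUC$ be an increasing function of $|x-c|$. Put $c(t)=c-\frac12(\lo+\hi)(1-t)$, and define $\widetilde M_{m,n}$ by (\ref{M}) with
\[
\theta_{m+1}=\hi\ \text{ if }\widetilde M_{m,n}\ge c(m/n),\qquad\theta_{m+1}=\lo\ \text{ otherwise}.
\]
Then $\sup_{Q\in\PP}E_Q[\varphi(\widetilde M_{n,n})]\to\mathbb E_K[\varphi(B_1)]$.
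\end{description}
\end{thm}

Part (1) contains (\ref{minimax}). The statistic in (3) is that of \cite[Theorem 4.3(2)]{CE}, so hypothesis (4.10) of that theorem can be deleted.

Here is why (\ref{rule}) works. A wrong centering moves the statistic by order $n^{-1/2}$ at each step. Choosing $\theta_{m+1}$ by the slope of $u$ gives the first-order effect of this error the right sign. But the second-order effect is of order $1/n$ per step, and it has the wrong sign near a local minimum of $u$. Rule (\ref{rule}) avoids expanding in the error at all. The true mean $\mu_m^Q$ of the last observation is one of the candidates $z$ in (\ref{rule}), so the rule does at least as well as if $\mu_m^Q$ had been known and subtracted.

\subsection{An application to hypothesis testing}

Take the model of Theorem \ref{t-BSDE} as the null hypothesis, and reject it when $M_{n,n}^\theta\in D$, where the Borel set $D\subset\R^d$ has a Lebesgue-null boundary. The size of this test is $\sup_{Q\in\PP}Q(M_{n,n}^\theta\in D)$. By part (1), the smallest asymptotic size over all centering rules is $\mathbb E_K[I_D(B_1)]$, and a data-based rule attains it.

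For example, let $K=[-\kappa,\kappa]$ and $c=0$. Approximate $I_{\{|x|>b\}}$ from both sides by continuous increasing functions of $|x|$. Part (3) and the closed form in \cite[section 4.1]{CE} give
\[
\lim_{n\to\infty}\sup_{Q\in\PP}Q(|\widetilde M_{n,n}|>b)=1-\Phi(b-\kappa)+e^{2\kappa b}\Phi(-b-\kappa),
\]
where $\Phi$ is the standard normal cdf. The unconditional inequality in \cite{CE} bounds this size only from below.

\section{Further discussion}\label{s-disc}

For comparison, we record what happens if one centers at the true means. The following extension of (\ref{CE}) is in substance Peng's CLT \cite{Peng}, transferred to the present primitives. Appendix \ref{a-oracle} derives it from our lemmas.

\begin{thm}\label{t-oracle}
Let $\PP$ be rectangular, and assume (\ref{mom}) and (\ref{lind}). For $\varphi\in BUC$, the left side of (\ref{CE}) equals $u^0(0,0)$, where $u^0$ is the viscosity solution of $\partial_tu^0+G(\nabla u^0,\nabla^2u^0)=0$ with $u^0(1,\cdot)=\varphi$.
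\end{thm}

We always have $F\le G$, and $F=G$ precisely when $\Gamma$ is a product set. Indeed, $F(sp,A)-g(sp)$ does not depend on $s>0$. Letting $s\downarrow0$ shows that $F=G$ forces $G(p,A)=g(p)+G(0,A)$, which is the support function of a product; the converse is immediate. The coin in section \ref{s-IID} shows that the two limits can differ, since $u^0(0,0)$ is sublinear in $\varphi$.

The rules in Theorem \ref{t-main} depend on $\varphi$. One might hope that some other statistic, not necessarily of the form (\ref{M}), could serve all $\varphi$ at once. This fails in the simplest model satisfying the hypotheses of (\ref{CE}).

\begin{thm}\label{t-no}
Consider the IID model in which $\overline X=\pm1$ and $\mathcal L$ consists of the two laws with means $\pm\kappa$, where $0<\kappa<1$. There are $\varphi_1,\varphi_2\in C([-\infty,\infty])$ and $\epsilon>0$ such that, for every $n$ and every real function $\widehat M$ of $X_1,\dots,X_n$,
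\[
\max_{j=1,2}\Big\{\sup_{Q\in\PP^{IID}}E_Q[\varphi_j(\widehat M)]-\mathbb E_{[-\kappa,\kappa]}[\varphi_j(B_1)]\Big\}\ge\epsilon.
\]
\end{thm}

This is a consequence of the theorem of Santha and Vazirani \cite{SV} that a fair bit cannot be extracted from such a source; see Appendix \ref{a-no}.

One case of (\ref{main}) is left open. If $d\geq2$, $\Gamma$ is not a product, and (\ref{lind}) holds but (\ref{lind4}) fails, then we prove only the upper bound. The reason is that we need batches of observations that are long enough to be nearly normal, yet so short that the centering cannot move the statistic far within one batch.

\section{Main proofs}\label{s-proofs}

Assume (\ref{mom}) and (\ref{lind}) throughout. Fix $\rho\ge1$ such that $|\mu|\le\rho$ and $\tr\Sigma\le\rho$ on $\Gamma$, and put
\[
\lambda_n=\frac{\sqrt n}\sigma,\qquad e_n=\frac{\lambda_n}n=\frac1{\sigma\sqrt n},\qquad\alpha_n=\frac1{\sqrt n}+\frac\sigma n.
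\]
Writing $M_i=M^\theta_{i,n}$, we have for every $Q\in\PP$
\begin{equation}\label{incr}
M_i-M_{i-1}=\tfrac1n\mu_i^Q+e_n(\mu_i^Q-\theta_i)+\alpha_n\xi_i^Q.
\end{equation}
Since the means are bounded, (\ref{lind}) and (\ref{lind4}) carry over from $X_i$ to $\xi_i^Q$. Therefore
\[
\Lambda_n(\ell)\equiv\frac1n\sum_{i=1}^n\sup_{Q\in\PP}E_Q\big[|\xi_i^Q|^2\min(1,|\xi_i^Q|/\sqrt\ell)\big]
\]
satisfies, for each $\epsilon>0$,
\begin{equation}\label{Lam}
\Lambda_n(\epsilon n)\to0,\qquad\text{and }\ \Lambda_n(\epsilon\sqrt n)\to0\ \text{ under (\ref{lind4})}.
\end{equation}
Whenever a continuous function is optimized over a compact set, we take the lexicographically first optimizer. This is a Borel choice.

\subsection{Lemmas}

Call $U:BUC\to BUC$ \emph{admissible} if it preserves order and commutes with translations and with the addition of constants. Such an operator is nonexpansive for the supremum norm $\|\cdot\|$ and preserves moduli of continuity. Let $Z$ be a standard normal vector. For a parameter $\lambda\ge0$, which the notation suppresses, define the admissible operators
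\begin{align*}
P_{a,V}f(x)&=E[f(x+a+V^{1/2}Z)],& H_h&=P_{0,\rho hI},\\
N_hf&=\max_{(\mu,\Sigma)\in\Gamma}P_{(1+\lambda)h\mu,\,h\Sigma}f,& J_hf(x)&=\min_{z\in K}f(x-\lambda hz).
\end{align*}
By (\ref{incr}), $N_h$ and $J_h$ model the choices of $Q$ and of $\theta$ when $\lambda=\lambda_n$. Convexity of $K$ gives $J_hJ_{h'}=J_{h+h'}$.

For $\delta>0$, let $f^\delta(y)=\sup_x\{f(x)-|x-y|^2/(2\delta)\}$. If $f$ is $1$-Lipschitz, then $f\le f^\delta\le f+\delta/2$. Applying an admissible $U$ to the inequalities $J_hf\le f(\cdot-\lambda hz)$, $z\in K$, and $f(\cdot+z)-|z|^2/(2\delta)\le f^\delta$, $z\in\R^d$, gives
\begin{equation}\label{comm}
UJ_h\le J_hU,\qquad (Uf)^\delta\le U(f^\delta).
\end{equation}
Let $\mathcal W$ be the quadratic Wasserstein distance. If $\nu$ and $\nu'$ are centered laws with finite second moments, then
\begin{equation}\label{coup}
\Big(\int f(\cdot+z)\,\nu(dz)\Big)^\delta(y)\le\int f^\delta(y+z)\,\nu'(dz)+\frac{\mathcal W^2(\nu,\nu')}{2\delta}.
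\end{equation}
To see this, integrate $f(x+z)\le f^\delta(y+z')+|x-y+z-z'|^2/(2\delta)$ against an optimal coupling. The cross term vanishes.

We use two standard facts about $\partial_tw+\Psi(\nabla w,\nabla^2w)=0$, $w(1,\cdot)=f\in BUC$, where $\Psi$ is continuous and increasing in its matrix argument. First, viscosity subsolutions lie below supersolutions \cite{CIL,GGIS}. Second, suppose that $U_h$ is admissible and that $(U_h\psi-\psi)/h\to\Psi(\nabla\psi,\nabla^2\psi)$ as $h\downarrow0$, uniformly in $x$ and on bounded subsets of $C_b^3$. Then a solution $w$ exists, and $U_{t/L}^Lf\to w(1-t,\cdot)$ locally uniformly as $L\to\infty$ \cite{BS}. Hence
\[
S_t=\lim_{L\to\infty}N_{t/L}^L,\qquad T_t=\lim_{L\to\infty}(J_{t/L}N_{t/L})^L
\]
are semigroups of admissible operators. They correspond, respectively, to $G((1+\lambda)p,A)$ and to
\[
F_\lambda(p,A)=\max_{(\mu,\Sigma)\in\Gamma}\big\{\mu\cdot p+\tfrac12\tr(\Sigma A)-\lambda(g(p)-\mu\cdot p)\big\}.
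\]
Put $u^\lambda(t,\cdot)=T_{1-t}\varphi$.

\begin{lemma}\label{l-limit}
As $\lambda\uparrow\infty$, $u^\lambda$ decreases to a continuous function $u$ with $u(1,\cdot)=\varphi$. This function is the largest subsolution of (\ref{PDE0}).
\end{lemma}

\begin{proof}
By compactness of $\Gamma$, $F_\lambda\downarrow F$. By comparison, $u^\lambda$ decreases in $\lambda$. Since $F\le F_\lambda\le G$, we have $|F_\lambda(p,A)|\le\rho(|p|+|A|)$. Comparison with $\psi\pm C_\psi(1-t)$ then gives $\|T_t\psi-\psi\|\le C_\psi t$ for $\psi\in C_b^3$, uniformly in $\lambda$. Approximating $\varphi$ by such $\psi$ shows that the $u^\lambda$ are equicontinuous, so they converge locally uniformly.

For $\lambda'\geq\lambda$, $u^{\lambda'}$ is a subsolution for $F_\lambda$. By stability so is $u$, for every $\lambda$, and hence $u$ is a subsolution for $F=\inf_\lambda F_\lambda$. Conversely, any subsolution for $F$ is a subsolution for each $F_\lambda$, and so lies below each $u^\lambda$.
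\end{proof}

It follows that $\VV$ is nonexpansive and positively homogeneous. The next two lemmas approximate $T_t$ with an error that depends on $\lambda$ only through its product with the step length. This will allow us to take $\lambda=\lambda_n$.

\begin{lemma}\label{l-ops}
Let $\varphi$ be bounded and $1$-Lipschitz, and let $k,m\geq1$ be integers.
\begin{description}
\item[(1)] $N_h^kJ_{kh}\le(J_hN_h)^k\le J_{kh}N_h^k$, and $S_\tau J_\tau\le T_\tau\le J_\tau S_\tau$.
\item[(2)] $(J_\tau U)^m\varphi\le(UJ_\tau)^m\varphi+2\rho\lambda\tau$ for admissible $U$.
\item[(3)] $\|U_0H_hU_1\cdots H_hU_m\varphi-U_0U_1\cdots U_m\varphi\|\le\sqrt{md\rho h}$ for admissible $U_0,\dots,U_m$.
\item[(4)] $S_hH_h\le H_hN_h$.
\end{description}
\end{lemma}

\begin{proof}
(1) Use $N_hJ_h\le J_hN_h$ repeatedly. Then take $h=\tau/k$ and let $k\to\infty$.

(2) We have $(J_\tau U)^mJ_\tau=J_\tau(UJ_\tau)^m$, and $\|J_\tau f-f\|\le\rho\lambda\tau$ for $1$-Lipschitz $f$.

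(3) Taking one of the laws in (\ref{coup}) to be the point mass at $0$ gives
\[
(H_hf)^\delta\le f^\delta+\frac{d\rho h}{2\delta},\qquad f^\delta\le H_h(f^\delta)+\frac{d\rho h}{2\delta}.
\]
Use these and (\ref{comm}) to move the operation $f\mapsto f^\delta$ from the left end of either product to its right end. This shows that each product exceeds the other by at most $\delta/2+md\rho h/(2\delta)$. Now minimize over $\delta$.

(4) The idea is to complete the accumulated covariance to a fixed total, as in classical proofs of the martingale CLT. Let $h'=h/L$. We claim that, for $0\le j\le L$ and $(a,V)\in jh'\Gamma$,
\begin{equation}\label{buffer}
P_{(1+\lambda)a,0}\,N_{h'}^{L-j}H_hf\le P_{0,\rho hI-V}\,N_hf.
\end{equation}
Note that $V\le\rho hI$. For $j=L$, the left side equals $P_{0,\rho hI-V}P_{(1+\lambda)a,V}f$, and $P_{(1+\lambda)a,V}f\le N_hf$. Suppose (\ref{buffer}) holds for $j+1$. For $(\mu,\Sigma)\in\Gamma$, convexity gives $(a+h'\mu,V+h'\Sigma)\in(j+1)h'\Gamma$. So the left side for $j$ is
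\begin{align*}
&\max_{(\mu,\Sigma)\in\Gamma}P_{0,h'\Sigma}\,P_{(1+\lambda)(a+h'\mu),0}\,N_{h'}^{L-j-1}H_hf\\
&\qquad\le\max_{(\mu,\Sigma)\in\Gamma}P_{0,h'\Sigma}\,P_{0,\rho hI-V-h'\Sigma}\,N_hf=P_{0,\rho hI-V}\,N_hf.
\end{align*}
This proves the claim. Take $j=0$ and let $L\to\infty$.
\end{proof}

\begin{lemma}\label{l-unif}
If $\varphi$ is bounded and $1$-Lipschitz and $mkh\le1$, then
\[
T_{mkh}\varphi\le(J_hN_h)^{mk}\varphi+2\sqrt{d\rho/k}+2\rho\lambda kh.
\]
\end{lemma}

\begin{proof}
Let $\tau=kh$ and $\eta=\sqrt{d\rho/k}\ge\sqrt{md\rho h}$. Iterating part (4) of Lemma \ref{l-ops} gives $S_\tau H_h\le H_hN_h^k$. Using parts (1), (3), (4), (3), (2) and (1) in turn,
\begin{align*}
T_{m\tau}\varphi&\le(J_\tau S_\tau)^m\varphi\le(J_\tau S_\tau H_h)^m\varphi+\eta\\
&\le(J_\tau H_hN_h^k)^m\varphi+\eta\le(J_\tau N_h^k)^m\varphi+2\eta\\
&\le(N_h^kJ_\tau)^m\varphi+2\eta+2\rho\lambda\tau\le(J_hN_h)^{mk}\varphi+2\eta+2\rho\lambda\tau.\qedhere
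\end{align*}
\end{proof}

The upper bounds rest on the next lemma. Minimization over a neighborhood whose size is one step of the game is used in a similar spirit, for the infinity Laplacian, in \cite{AS}. Call $v$ \emph{regular} if $v$, $\partial_tv$, $\nabla v$ and $\nabla^2v$ are bounded and uniformly continuous.

\begin{lemma}\label{l-look}
Fix $\lambda\ge0$ and $a\in K$. Let $v$ be regular on $[0,\tau]\times\R^d$ and satisfy
\begin{equation}\label{super}
\partial_tv+(\mu+\lambda(\mu-a))\cdot\nabla v+\tfrac12\tr(\Sigma\nabla^2v)\le0\quad\text{for all }(\mu,\Sigma)\in\Gamma.
\end{equation}
Let $0\le i_0<i_1\le n$, put $t_i=(i-i_0)/n$, and suppose $t_{i_1}\le\tau$.
\begin{description}
\item[(1)] If an adapted sequence $(Y_i)$ satisfies, for $i_0<i\le i_1$,
\begin{equation}\label{shadow}
v(t_i,Y_i)\le v\big(t_i,\ Y_{i-1}+\tfrac1n(\mu_i^Q+\lambda(\mu_i^Q-a))+\alpha_n\xi_i^Q\big),
\end{equation}
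then $E_Q[v(t_{i_1},Y_{i_1})]\le E_Q[v(0,Y_{i_0})]+o(1)$.
\item[(2)] If $\theta_{i+1}$ minimizes $v(t_i,M_i-e_nz)$ over $z\in K$ for $i_0\le i<i_1$, then $E_Q[v(t_{i_1},M_{i_1})]\le E_Q[v(0,M_{i_0})]+o(1)$.
\end{description}
The errors tend to $0$ as $n\to\infty$, uniformly in $Q$, $i_0$, $i_1$ and $(Y_i)$. Both $a$ and $v$ may be $\GG_{i_0}$-measurable, provided the bounds and moduli of continuity are deterministic.
\end{lemma}

\begin{proof}
(1) Expand the right side of (\ref{shadow}) about $(t_{i-1},Y_{i-1})$ and condition on $\GG_{i-1}$. The term linear in $\xi_i^Q$ vanishes. The terms of order $1/n$ have a nonpositive sum, by (\ref{super}). The expected remainder is at most
\[
\frac1nE_Q\Big[(1+|\xi_i^Q|^2)\,\omega\Big(\frac{1+|\xi_i^Q|}{\sqrt n}\Big)\Big],
\]
where $\omega$ is a fixed bounded increasing function with $\omega(0+)=0$. Split according to whether $|\xi_i^Q|\le\epsilon\sqrt n$. By (\ref{lind}), the remainders sum to at most $(1+\rho)\omega(2\epsilon)+o(1)$, for every $\epsilon>0$.

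(2) For $i_0\le i\le i_1$, let $Y_i$ minimize $v(t_i,\cdot)$ over $M_i-e_nK$, with $Y_i=M_i-e_n\theta_{i+1}$ when $i<i_1$. Once $\lambda_n\geq\lambda$, the point
\[
z_i=\mu_i^Q-\frac{\lambda}{\lambda_n}(\mu_i^Q-a)
\]
lies in $K$. By (\ref{incr}),
\[
M_i-e_nz_i=Y_{i-1}+\tfrac1n(\mu_i^Q+\lambda(\mu_i^Q-a))+\alpha_n\xi_i^Q.
\]
So (\ref{shadow}) holds. Since $|Y_i-M_i|\le\rho e_n$, the claim follows from (1).
\end{proof}

The lower bounds use a uniform version of the martingale CLT.

\begin{lemma}\label{l-mclt}
For each $\eta>0$ there is a constant $C_\eta$ with the following property. Let $(\chi_i)$ be a finite sequence of martingale differences in $\R^d$ whose conditional covariances have sum $V$, with $\tr V\le\rho$. Then, for every constant $\Sigma\in\mathbb S_+^d$ with $\tr\Sigma\le\rho$,
\[
\mathcal W^2\Big(\mathrm{Law}\big(\textstyle\sum_i\chi_i\big),\boldsymbol N(0,\Sigma)\Big)\le\eta+C_\eta E\Big[|V-\Sigma|+\sum_i|\chi_i|^2\min(1,|\chi_i|)\Big].
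\]
\end{lemma}

\begin{proof}
The left side is at most $2\rho$. If no $C_\eta$ existed, there would be a sequence of examples in which the left side exceeds $\eta$, the expectation on the right tends to $0$, and $\Sigma$ converges to some $\Sigma_\infty$. Then $V\to\Sigma_\infty$ in $L^1$ and the Lindeberg condition holds. By the martingale CLT \cite[Corollary 3.1]{HH} and the Cram\'er--Wold device, the sums converge in law to $\boldsymbol N(0,\Sigma_\infty)$. Their second moments $E[\tr V]$ converge to $\tr\Sigma_\infty$. So they converge in $\mathcal W$, a contradiction.
\end{proof}

The last lemma concerns $d=1$. Its proof is the quartic doubling argument for singular equations \cite{GGIS}. Let $C_0=\rho/2+2\rho^2/\sigma^2$, and put
\[
\underline F(p,A)=F(p,A)\ \text{ if }p\ne0,\qquad\underline F(0,A)=-C_0A^-.
\]

\begin{lemma}\label{l-comp}
Let $d=1$. If $w$ is lower semicontinuous, $w(1,\cdot)\ge\varphi$, and $\partial_tw+\underline F(\partial_xw,\partial_{xx}^2w)\le0$ in the viscosity sense for $t<1$, then $u(0,0)\le w(0,0)$.
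\end{lemma}

\begin{proof}
Suppose not. For small $\beta,\delta,\epsilon>0$, maximize
\[
u(t,x)-w(t,y)-\frac{(x-y)^4}{4\delta}-\frac\beta{1+t}-\epsilon(x^2+y^2)
\]
over $(-1,1]\times\R^2$. Fix $\beta<u(0,0)-w(0,0)$, so that the maximum is positive. By uniform continuity of $\varphi$, we can then fix $\delta$ so that the expression is negative at $t=1$. Hence the maximum is attained at a point with $t<1$.

At that point put $p=(x-y)^3/\delta$ and $q=3(x-y)^2/\delta$. By \cite[Theorem 8.3]{CIL} there are numbers $A\le A'$, bounded in terms of $q$, with $A\le q+2q^2$, $A'\ge-q-2q^2$ and
\[
\beta/4\le F(p+2\epsilon x,A+2\epsilon)-\underline F(p-2\epsilon y,A'-2\epsilon).
\]
Let $\epsilon\to0$. Then $\epsilon x,\epsilon y\to0$, and $x-y$, $A$ and $A'$ converge along a subsequence. If $x-y$ has a nonzero limit, the right side has a nonpositive limit, since off $p=0$ the function $F=\underline F$ is continuous and increasing in $A$. If $x-y\to0$, its upper limit is again nonpositive, since $F(p,A)\le\rho(|p|+A^+)$ and $\underline F(p,A)\ge-\rho|p|-C_0A^-$. Both cases contradict $\beta>0$.
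\end{proof}

\subsection{Proof of Theorem \ref{t-main}}

By uniform approximation, scaling and a diagonal argument, we may assume that $\varphi$ is bounded and $1$-Lipschitz.

\medskip\noindent\textbf{Proof of (1):} Fix $\lambda\ge0$, an integer $m\geq1$ and $\eta>0$. Put $\tau=1/m$ and $f_j=(J_\tau S_\tau)^{m-j}\varphi$. By Lemma \ref{l-ops}(1) and (2),
\begin{equation}\label{f0}
f_0(0)\le u^\lambda(0,0)+2\rho\lambda/m.
\end{equation}

\noindent\textbf{Step 1:} We smooth by convolution, as in \cite{Kr}. The function $w_j(t,\cdot)=S_{\tau-t}f_j$, $t\le\tau$, is bounded and uniformly continuous. For $(\mu,\Sigma)\in\Gamma$ we have $P_{(1+\lambda)s\mu,s\Sigma}\le S_s$, and hence
\[
P_{(1+\lambda)s\mu,s\Sigma}\,w_j(t+s,\cdot)\le w_j(t,\cdot),\qquad 0\le s\le\tau-t.
\]
This inequality is preserved by convolution with a smooth compactly supported probability density that averages over earlier times. We thus obtain a regular $v_j$ with $|v_j-w_j|\le\eta$. Differentiating at $s=0$ gives
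\begin{equation}\label{vj}
\partial_tv_j+(1+\lambda)\mu\cdot\nabla v_j+\tfrac12\tr(\Sigma\nabla^2v_j)\le0\quad\text{for all }(\mu,\Sigma)\in\Gamma.
\end{equation}

\noindent\textbf{Step 2:} We define the rule. Let $\ell=\lfloor n/m\rfloor$. For $j=1,\dots,m$, at time $i_0=(j-1)\ell$ choose $a\in K$ such that
\[
S_\tau f_j(M_{i_0}-\lambda\tau a)=f_{j-1}(M_{i_0}).
\]
By (\ref{vj}), $v(t,x)=v_j(t,x-\lambda(\tau-t)a)$ satisfies (\ref{super}). For the next $\ell$ observations use the rule in Lemma \ref{l-look}(2). Since $v(0,M_{i_0})\le f_{j-1}(M_{i_0})+\eta$ and $v(\tau,\cdot)\geq f_j-\eta$, that lemma gives
\[
E_Q[f_j(M_{j\ell})]\le E_Q[f_{j-1}(M_{(j-1)\ell})]+2\eta+o(1),
\]
uniformly in $Q$. Center the last $n-m\ell<m$ observations at a fixed point of $K$. They change the statistic by $O(m/\sqrt n)$ in $L^1(Q)$.

The resulting rule is data-based. Summing over $j$ and using (\ref{f0}),
\[
\limsup_{n\to\infty}\sup_{Q\in\PP}E_Q[\varphi(M_n)]\le u^\lambda(0,0)+2\rho\lambda/m+2m\eta.
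\]
Take $\lambda$ large, then $m$ large, then $\eta$ small. Lemma \ref{l-limit} and a diagonal argument give (1).

\medskip
To prove (2), it remains to show that
\begin{equation}\label{lower}
\liminf_{n\to\infty}\ \inf_{\theta\in\Theta_n}\sup_{Q\in\PP}E_Q[\varphi(M^\theta_{n,n})]\ge u(0,0).
\end{equation}
All error terms below are uniform in $\theta$.

\medskip\noindent\textbf{Proof of (2) in cases (b) and (c):} Put $\lambda=0$ in case (b) and $\lambda=\lambda_n$ in case (c). By (\ref{Lam}) and a diagonal argument, there are integers $\ell=\ell_n\to\infty$ and $k=k_n\to\infty$ such that, with $h=\ell/n$,
\[
\Lambda_n(\ell)\to0\quad\text{and}\quad(1+\lambda)kh\to0.
\]
Let $r=k\lfloor1/(kh)\rfloor$ and $f_j=(J_hN_h)^{r-j}\varphi$. Since $rh\to1$, Lemmas \ref{l-unif} and \ref{l-limit} give
\begin{equation}\label{start}
f_0(0)\ge u^\lambda(1-rh,0)-o(1)\ge u(1-rh,0)-o(1)=u(0,0)-o(1).
\end{equation}

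\noindent\textbf{Step 1:} Fix $\delta>0$ and $\theta\in\Theta_n$. We choose $Q$. For $1\le j\le r$, batch $j$ consists of the indices $(j-1)\ell<i\le j\ell$. Let $\bar\theta_j\in K$ be the average of $\theta_i$ over this batch, and let $\zeta_j$ be the sum of $\xi_i^Q/\sqrt n$ over it. Let $\bar\theta_0$ be a fixed point of $K$.

Put $Y_0=0$. Given $Y_{j-1}$, let $(\mu_{(j)},\Sigma_{(j)})$ maximize
\begin{equation}\label{choice}
\big(P_{(1+\lambda)h\mu,\,h\Sigma}f_j\big)^\delta(Y_{j-1}-\lambda h\bar\theta_{j-1})
\end{equation}
over $(\mu,\Sigma)\in\Gamma$, and put
\[
Y_j=Y_{j-1}-\lambda h\bar\theta_{j-1}+(1+\lambda)h\mu_{(j)}+\zeta_j.
\]
The pair $(\mu_{(j)},\Sigma_{(j)})$ is $\GG_{(j-1)\ell}$-measurable. Fewer than $k\ell$ indices exceed $r\ell$. They form batch $r+1$, to which we assign a fixed pair in $\Gamma$.

For $i$ in batch $j$, take the target $\gamma_i^*=(\mu_i^*,\Sigma_{(j)})$, where
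\begin{equation}\label{target}
(1+\lambda_n)\mu_i^*-\lambda_n\theta_i=(1+\lambda)\mu_{(j)}-\lambda\theta_i.
\end{equation}
In case (c), $\mu_i^*=\mu_{(j)}$. In case (b), $\mu_i^*$ is a convex combination of $\mu_{(j)}$ and $\theta_i$, and $\Gamma$ is a product. In both cases $\gamma_i^*\in\Gamma$, and we have a system of targets. Let $Q$ be given by Lemma \ref{l-steer}(ii). By (\ref{incr}) and (\ref{target}),
\begin{equation}\label{close}
E_Q|M_n-Y_r|\le\frac{(1+\lambda_n)C_\Gamma}n+2\rho\lambda h+\rho(1+2\lambda)kh+\sqrt{\rho kh}+\sigma\sqrt{\frac\rho n}.
\end{equation}
The first term is the steering error. The second comes from the lag in $\bar\theta_{j-1}$, which telescopes. The next two come from batch $r+1$, and the last from $\alpha_n-n^{-1/2}$. All of them tend to $0$.

\smallskip\noindent\textbf{Step 2:} We estimate $E_Q[\varphi(Y_r)]$. Since $f_{j-1}\le N_hf_j(\cdot-\lambda h\bar\theta_{j-1})$, the maximum in (\ref{choice}) is at least $f_{j-1}^\delta(Y_{j-1})$. Let $\nu_j$ be the conditional law of $\zeta_j$ given $\GG_{(j-1)\ell}$. It is centered, so (\ref{coup}) gives
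\begin{equation}\label{step}
f_{j-1}^\delta(Y_{j-1})\le E_Q[f_j^\delta(Y_j)|\GG_{(j-1)\ell}]+\frac1{2\delta}\mathcal W^2\big(\nu_j,\boldsymbol N(0,h\Sigma_{(j)})\big).
\end{equation}
Apply Lemma \ref{l-mclt} to $\chi_i=\xi_i^Q/\sqrt\ell$, under the conditional law given $\GG_{(j-1)\ell}$ of the finitely many pairs $(\xi_i^Q,\Sigma_i^Q)$ in batch $j$. The choice of $Q$ gives $E_Q|V-\Sigma_{(j)}|\le2C_\Gamma/\ell$. Multiplying by $h$ and summing,
\[
\sum_{j=1}^rE_Q\,\mathcal W^2\big(\nu_j,\boldsymbol N(0,h\Sigma_{(j)})\big)\le\eta+C_\eta\big(2C_\Gamma/\ell+\Lambda_n(\ell)\big).
\]
Since $\eta$ is arbitrary, this sum tends to $0$. Summing (\ref{step}), we obtain
\[
f_0(0)\le E_Q[\varphi^\delta(Y_r)]+o(1)\le E_Q[\varphi(Y_r)]+\delta/2+o(1).
\]
Combine this with (\ref{start}) and (\ref{close}), and let $\delta\downarrow0$. This proves (\ref{lower}).

\medskip\noindent\textbf{Proof of (2) in case (a):} Write $K=[\lo,\hi]$. Let $\mathcal D$ consist of the points $(\mu,\Sigma)\in\Gamma$ for which $\mu\in\{\lo,\hi\}$ and $\Sigma$ is largest or smallest given $\mu$. There are at most four, and they are extreme points of $\Gamma$.

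Put $L_n=(\Lambda_n(n)+1/n)^{-1/2}$, so that $L_n\to\infty$ and $L_n\le\sqrt n$. For a centered law $\nu$ with variance at most $\rho$, let
\[
\pi(\Sigma,\nu)=|\mathrm{Var}(\nu)-\Sigma|+\int z^2\min(1,|z|/\sqrt n)\,\nu(dz).
\]
Define an admissible operator by
\[
U_nf(x)=\max_{(\mu,\Sigma)\in\mathcal D}\ \inf_{y\in K,\,\nu}\Big\{\int f\Big(x+\frac\mu n+e_n(\mu-y)+\frac z{\sqrt n}\Big)\nu(dz)+\frac{L_n}n\pi(\Sigma,\nu)\Big\}.
\]
Taking $\nu$ uniform on $\pm\sqrt\Sigma$ shows that $0\le U_n0\le\rho^{3/2}/n$. So $U_n^j\varphi$ is bounded when $j/n$ is bounded.

\smallskip\noindent\textbf{Step 1:} We show that $\liminf_nU_n^n\varphi(0)\ge u(0,0)$. Let $\psi\in C_b^3$ and $s=(\mu-y)/\sigma$. By Taylor's formula, the integral in $U_n\psi(x)$ is at least
\[
\psi+\frac1n\Big\{\mu\psi'+\tfrac12\Sigma\psi''+\sqrt n\,s\psi'+\tfrac12s^2\psi''-C_\psi\big(n^{-1/2}+\pi(\Sigma,\nu)\big)\Big\},
\]
with all functions evaluated at $x$. Once $L_n\ge C_\psi$, the penalty absorbs the term in $\pi$. Among the points of $\mathcal D$ with $\mu\psi'=g(\psi')$, choose one that maximizes $\Sigma\psi''$. Then $s\psi'=|s||\psi'|$ for all $y\in K$, and $|s|\le2\rho/\sigma$. Hence $\sqrt n\,s\psi'+\frac12s^2\psi''$ is always at least $-2\rho^2\sigma^{-2}(\psi'')^-$, and it is nonnegative for large $n$ wherever $|\psi'|$ is bounded away from $0$. Thus, whenever $x_n\to x$,
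\begin{equation}\label{consist}
\liminf_{n\to\infty}n(U_n\psi-\psi)(x_n)\ge\underline F(\psi'(x),\psi''(x)).
\end{equation}
The constants depend only on the $C_b^3$ norm of $\psi$, so $\psi$ may also vary smoothly with time.

Let $w(t,x)$ be the lower limit of $U_n^j\varphi(x')$ as $n\to\infty$, $j/n\to1-t$ and $x'\to x$. We argue as in \cite{BS}. Suppose $w-\psi$ has a strict minimum at $(t,x)$ with $t<1$. Along a subsequence, there are minimum points $(t_n,x_n)\to(t,x)$ of $U_n^{n(1-t)}\varphi-\psi$ on the time grid. Monotonicity of $U_n$ gives
\[
\psi(t_n,x_n)\ge U_n[\psi(t_n+1/n,\cdot)](x_n).
\]
By (\ref{consist}), $w$ satisfies the differential inequality in Lemma \ref{l-comp}. For $\psi\in C_b^3$ with $\psi\le\varphi$, the Taylor bound also gives $U_n^j\varphi\ge\psi-C'_\psi j/n$ for large $n$, so $w(1,\cdot)\ge\varphi$. Lemma \ref{l-comp} now gives the claim.

\smallskip\noindent\textbf{Step 2:} Fix $\theta\in\Theta_n$ and put $Y_0=0$. Let the target $(\mu_i^*,\Sigma_i^*)\in\mathcal D$ attain the maximum in $U_n(U_n^{n-i}\varphi)(Y_{i-1})$, and put
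\[
Y_i=Y_{i-1}+\tfrac1n\mu_i^*+e_n(\mu_i^*-\theta_i)+\xi_i^Q/\sqrt n.
\]
Let $Q$ be given by Lemma \ref{l-steer}(i), and let $\nu_i$ be the conditional law of $\xi_i^Q$ given $\GG_{i-1}$. By the definition of $U_n$,
\[
U_n^{n-i+1}\varphi(Y_{i-1})\le E_Q[U_n^{n-i}\varphi(Y_i)|\GG_{i-1}]+\frac{L_n}n\pi(\Sigma_i^*,\nu_i).
\]
The expected penalties sum to at most $L_n(1/n+\Lambda_n(n))=1/L_n$. Hence $U_n^n\varphi(0)\le E_Q[\varphi(Y_n)]+1/L_n$. By (\ref{incr}),
\[
E_Q|M_n-Y_n|\le(1+\lambda_n)/n+\sigma\sqrt{\rho/n}\to0.
\]
Together with Step 1, this proves (\ref{lower}).\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{t-BSDE}}

Here $F_\lambda(p,A)=g(p)+\frac12\tr A$ for every $\lambda$, so we take $\lambda=0$. By the nonlinear Feynman--Kac formula \cite{EPQ}, $\VV[\varphi]=\mathbb E_K[\varphi(B_1)]$ for $\varphi\in BUC$. Case (b) of Theorem \ref{t-main} applies, so in (2) and (3) only upper bounds are needed.

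\medskip\noindent\textbf{Proof of (1):} The bounded Lipschitz functions
\[
\varphi_j^-(x)=\inf_y\{\varphi(y)+j|x-y|\},\qquad\varphi_j^+(x)=\sup_y\{\varphi(y)-j|x-y|\}
\]
satisfy $\varphi_j^-\le\varphi\le\varphi_j^+$ and converge to $\varphi$ at its points of continuity. The solution of (\ref{BSDE}) is continuous under $L^2$ convergence of the terminal value \cite[Proposition 2.1]{EPQ}. Hence $\mathbb E_K[\varphi_j^\pm(B_1)]\to\mathbb E_K[\varphi(B_1)]$. Apply (\ref{lower}) to $\varphi_j^-$, apply Theorem \ref{t-main}(1) to $\varphi_j^+$, and diagonalize.

\medskip\noindent\textbf{Proof of (2):} Since $\nabla u$ is bounded, $u$ solves the heat equation with a bounded source. So $\nabla u$ is uniformly H\"older continuous, and so is the source $g(\nabla u)$. By the Schauder estimates \cite{KrBook}, $u$ is regular. Apply Lemma \ref{l-look}(2) with $v=u$, $i_0=0$ and $i_1=n$.

\medskip\noindent\textbf{Proof of (3):} Gaussian convolution preserves the class of bounded increasing functions of $|x-c|$, and the statistic depends on $\varphi$ only through $c$. So we may assume $\varphi\in C_b^3$, and then $u$ is regular. The operator $N_h$ is a Gaussian convolution followed by a maximum over $x+hK$. It therefore preserves this shape and shifts the center by $-h(\lo+\hi)/2$. Passing to the limit, $u(t,x)$ is an increasing function of $|x-c(t)|$.

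Write $M_i=\widetilde M_{i,n}$ and $r=e_n(\hi-\lo)$. Let $Y_i$ be the point of $[M_i-r,M_i+r]$ nearest to $c(i/n)$. It minimizes $u(i/n,\cdot)$ over that interval. If $M_{i-1}\ge c((i-1)/n)$, then
\[
M_{i-1}-Y_{i-1}\in[0,r]\quad\text{and}\quad e_n(\mu_i^Q-\theta_i)\in[-r,0].
\]
Otherwise the two intervals are interchanged. In either case (\ref{incr}) shows that $Y_{i-1}+\mu_i^Q/n+\alpha_n\xi_i^Q$ lies within $r$ of $M_i$. So (\ref{shadow}) holds with $v=u$. Since $|Y_i-M_i|\le r\to0$, Lemma \ref{l-look}(1) gives the upper bound.\hfill$\blacksquare$

\appendix
\section{Supplementary Appendix}

\subsection{Rectangularity: Lemma \ref{l-steer}}\label{a-rect}

(i) Fix $i$ and $Q\in\PP$. Let $\gamma$ be an exposed point of $\Gamma$, that is, the unique maximizer of some linear functional $l$. By (\ref{mom}), there are $R_1,R_2,\ldots\in\PP$ with $\sup_jl(\gamma_i^{R_j})=l(\gamma)$ a.s. Paste $R_1,\dots,R_k$ at time $i-1$, according to which $l(\gamma_i^{R_j})$ is largest. This gives $R'_k\in\PP$ with $l(\gamma_i^{R_k'})\uparrow l(\gamma)$, and hence $\gamma_i^{R'_k}\to\gamma$ a.s. Therefore
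\[
\inf_{R\in\PP}E_Q|\gamma_i^R-\gamma|=0.
\]
The same holds for every extreme point, because extreme points are limits of exposed points \cite[Theorem 18.6]{Ro}.

Now start from any $Q_0\in\PP$. Given $Q_{i-1}$, form the target $\gamma_i^*$. At time $i-1$, paste a suitable $R$ onto $Q_{i-1}$ on each of the finitely many events $\{\gamma_i^*=\gamma\}$. The resulting $Q_i$ agrees with $Q_{i-1}$ on $\GG_{i-1}$ and satisfies $E_{Q_i}|\gamma_i^{Q_i}-\gamma_i^*|\le1/n$. Later steps do not change the measure on $\GG_i$, so $Q=Q_n$ works.

\medskip\noindent(ii) We round the targets while carrying the rounding error forward, as in error diffusion \cite{Adler}. Choose a finite set $\mathcal D$ of extreme points whose convex hull $\Gamma'$ is within $1/n$ of every point of $\Gamma$. Let $\gamma_i'$ be the point of $\Gamma'$ nearest to $\gamma_i^*$. Let $s=\dim(\R^d\times\mathbb S^d)$, and fix $z_0\in s\Gamma'$.

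If $z_{i-1}\in s\Gamma'$, then $z_{i-1}+\gamma_i'\in(s+1)\Gamma'$. By Carath\'eodory's theorem, this point is a nonnegative combination of at most $s+1$ points of $\mathcal D$ with total weight $s+1$. One of the weights is at least $1$. So there is $\widehat\gamma_i\in\mathcal D$ such that
\[
z_i\equiv z_{i-1}+\gamma_i'-\widehat\gamma_i\in s\Gamma'.
\]
Take the first such point in a fixed ordering of $\mathcal D$. Then $(\widehat\gamma_i)$ is a system of targets, and $\sum_{i\le m}(\widehat\gamma_i-\gamma_i')=z_0-z_m$. Applying (i) to it proves (ii) with $C_\Gamma=s\,\mathrm{diam}(\Gamma)+2$.\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{t-oracle}}\label{a-oracle}

Take $\lambda=0$, and assume that $\varphi$ is $1$-Lipschitz. The sum in (\ref{CE}) has increments $\mu_i^Q/n+\alpha_n\xi_i^Q$, so its partial sums satisfy (\ref{shadow}) with equality. Lemma \ref{l-look}(1), applied to the function $v_1$ in (\ref{vj}) with $m=1$, gives the upper bound.

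For the lower bound, repeat the proof of case (b) with the targets $\gamma_i^*=(\mu_{(j)},\Sigma_{(j)})$, which lie in $\Gamma$ whether or not it is a product. Then (\ref{close}) holds with the sum in (\ref{CE}) in place of $M_n$. Step 2 is unchanged, and the first inequality in (\ref{start}) gives $f_0(0)\ge u^0(0,0)-o(1)$.\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{t-no}}\label{a-no}

We have $E[\mathrm{sgn}(\kappa+Z)]=2\Phi(\kappa)-1<\kappa$. So there is a continuous increasing $\varphi_1\ge-1$, equal to $1$ on $[0,\infty)$, such that
\[
\epsilon\equiv\kappa-E[\varphi_1(\kappa+Z)]>0.
\]
Put $\varphi_2(x)=\varphi_1(-x)$. For monotone terminal functions the optimal drift in (\ref{BSDE}) is constant, so both BSDE values equal $\kappa-\epsilon$.

The rest is the proof of the Santha--Vazirani theorem due to Reingold, Vadhan and Wigderson \cite{RVW}. Replacing $\widehat M$ by $-\widehat M$ if necessary, suppose that $\widehat M\ge0$ on a set $D\subset\{-1,1\}^n$ with $2^{n-1}$ elements. Let $R$ give mass $(1+\kappa)2^{-n}$ to each point of $D$ and $(1-\kappa)2^{-n}$ to each other point. Then
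\[
E_R[\varphi_1(\widehat M)]\ge R(D)-R(D^c)=\kappa.
\]
Every one-step conditional probability of $R$ lies in $[\frac{1-\kappa}2,\frac{1+\kappa}2]$. The expectation is affine in each of these probabilities separately, so they can be moved one at a time to an endpoint without decreasing it. This gives $Q\in\PP^{IID}$ with $E_Q[\varphi_1(\widehat M)]\ge\kappa$.\hfill$\blacksquare$

\begin{thebibliography}{99}\small

\bibitem{Adler} R. Adler, B. Kitchens, M. Martens, C. Pugh, M. Shub and C. Tresser, Convex dynamics and applications, \emph{Ergodic Theory Dynam. Systems} 25 (2005).

\bibitem{AS} S. Armstrong and C. Smart, An easy proof of Jensen's theorem on the uniqueness of infinity harmonic functions, \emph{Calc. Var. Partial Differential Equations} 37 (2010).

\bibitem{BS} G. Barles and P. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, \emph{Asymptotic Anal.} 4 (1991).

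\bibitem{BEZ} E. Bayraktar, I. Ekren and X. Zhang, Prediction against a limited adversary, arXiv:2011.01217.

\bibitem{CE} Z. Chen and L. G. Epstein, A central limit theorem for sets of probability measures, \emph{Stochastic Process. Appl.} 152 (2022). Numbering refers to arXiv:2006.16875.

\bibitem{CEZ} Z. Chen, L. G. Epstein and G. Zhang, A central limit theorem, loss aversion and multi-armed bandits, arXiv:2106.05472.

\bibitem{CEZ2} Z. Chen, L. G. Epstein and G. Zhang, Approximate optimality and the risk/reward tradeoff in a class of bandit problems, arXiv:2210.08077.

\bibitem{CFZ} Z. Chen, S. Feng and G. Zhang, Strategy-driven limit theorems associated bandit problems, arXiv:2204.04442.

\bibitem{CIL} M. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992).

\bibitem{DK} N. Drenska and R. V. Kohn, Prediction with expert advice: a PDE perspective, arXiv:1904.11401.

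\bibitem{EPQ} N. El Karoui, S. Peng and M.-C. Quenez, Backward stochastic differential equations in finance, \emph{Math. Finance} 7 (1997).

\bibitem{FPSS} X. Fang, S. Peng, Q.-M. Shao and Y. Song, Limit theorems with rate of convergence under sublinear expectations, \emph{Bernoulli} 25 (2019); arXiv:1711.10649.

\bibitem{GGIS} Y. Giga, S. Goto, H. Ishii and M.-H. Sato, Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains, \emph{Indiana Univ. Math. J.} 40 (1991).

\bibitem{GL} X. Guo and X. Li, Functional central limit theorem with mean-uncertainty under sublinear expectation, arXiv:2307.12077.

\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.

\bibitem{KrBook} N. V. Krylov, \emph{Lectures on Elliptic and Parabolic Equations in H\"older Spaces}, American Mathematical Society, 1996.

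\bibitem{Kr} N. V. Krylov, On Shige Peng's central limit theorem, \emph{Stochastic Process. Appl.} 130 (2020).

\bibitem{Peng} S. Peng, A new central limit theorem under sublinear expectations, arXiv:0803.2656.

\bibitem{RVW} O. Reingold, No deterministic extraction from Santha--Vazirani sources: a simple proof (joint work with S. Vadhan and A. Wigderson), \emph{Windows on Theory}, 21 February 2012.

\bibitem{Ro} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{SV} M. Santha and U. Vazirani, Generating quasi-random sequences from semi-random sources, \emph{J. Comput. System Sci.} 33 (1986).

\bibitem{U} V. V. Ulyanov, From classical to modern central limit theorems, arXiv:2405.19828.

\end{thebibliography}

\end{document}
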